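# A quantum Otto engine with a multiferroic chain: optimal efficiency at polynomial control cost

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the optimal efficiency of an Otto engine whose working substance is a long helical multiferroic spin-½ chain, and we construct strokes that reach it. The optimum is the efficiency of the isentropic cycle and lies strictly below the Carnot value. It is attained within ε by local electric and uniform magnetic pulses whose number and amplitude are polynomial in 1/ε and independent of the chain length. The construction works at every positive temperature. It uses no ancillas, measurements or bath contact during the strokes, and it assumes neither integrability nor eigenstate thermalization. It applies to any two thermal states of finite-range spin chains with equal entropy density. Whenever the magnetization changes along the isentrope, the engine strictly outperforms exact counterdiabatic driving.

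## 1. Introduction

The isolated strokes of a textbook heat engine carry one equilibrium state into another of equal entropy. For an interacting quantum system it is not evident how to perform such a stroke. Following individual energy levels requires resolving exponentially small gaps. Slow driving instead relies on the system thermalizing by itself, which is unproved for most models.

Multiferroic chains are a natural setting for this question, because an electric field couples to their spin chirality [1]. Azimi et al. [2] proposed an Otto engine based on this coupling. They solved the four-spin case, treated short chains numerically, and reported that the efficiency saturates with size. They also reported values above the Carnot limit, to which we return in section 4.

Counterdiabatic driving was later applied to the same engine [3]. For larger many-body engines there are variational shortcuts [4] and optimal control of free-fermion media [5]. Quasi-adiabatic evolution of thermal states has been analysed under thermalization hypotheses [6].

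With arbitrary unitaries, entropy density is known to decide which macroscopic states can be connected [7]. These arguments reorder the spectrum of a large block, and a generic synthesis of that unitary costs exponentially many gates. Recent work bounds the work available to local control [8] and introduces computational restrictions on work extraction [9]. Thermal states of chains can now be prepared efficiently at all temperatures [10,11]. Those algorithms discard entropy into fresh ancillas, however, and an isolated stroke has none. To our knowledge, no isentropic stroke of polynomial cost has been established for general interacting chains.

Here we construct one. Short pieces of the chain are led through a sequence of thermal states by collisions with qubits taken from the chain itself. Reversible data compression recycles these qubits, so that only the net heat has to be stored. Between states of equal entropy this heat nearly vanishes, and a small fraction of the chain can hold it.

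Section 2 defines the model, and section 3 collects properties of its thermal states. Section 4 states the results on the efficiency. Section 5 constructs the strokes and shows that their cost does not grow with size. Section 6 treats high temperatures. Two lemmas are proved in the supplementary materials.

## 2. Model

In the units of [2], the Hamiltonian of $N$ spins is

$$H(\wp)=-\sum_i\boldsymbol\sigma_i\cdot\boldsymbol\sigma_{i+1}+\sum_i\boldsymbol\sigma_i\cdot\boldsymbol\sigma_{i+2}-B\sum_i\sigma_i^z-\wp\sum_i\kappa_i^z ,\tag{1}$$

where $\boldsymbol\kappa_i=\boldsymbol\sigma_i\times\boldsymbol\sigma_{i+1}$ is the chirality. We take open ends.

The cycle starts in the Gibbs state $\gamma_H$ at field $\wp$ and temperature $T_H$. A unitary stroke $U_1$ ends at field $\wp_1$, and the cold bath then establishes the Gibbs state $\gamma_L$ at $T_L$. A stroke $U_2$ restores the field $\wp$, and the hot bath closes the cycle. As in [2], the baths thermalize the chain completely. Thus

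$$Q_{in}={\rm Tr}\,H(\wp)(\gamma_H-U_2\gamma_LU_2^\dagger),\qquad Q_{out}={\rm Tr}\,H(\wp_1)(U_1\gamma_HU_1^\dagger-\gamma_L),\tag{2}$$

and $\eta=1-Q_{out}/Q_{in}$. All energy exchanged with the driving fields counts as work.

During a stroke we allow a separate electric field $\wp_i(t)$ on each bond and a uniform magnetic field $\mathbf B(t)$ of variable direction. The exchange interactions stay on.

## 3. Thermal states: analytical treatment

Let $K$ be a translation-invariant, finite-range Hamiltonian of a spin-½ chain, with the inverse temperature absorbed. For an interval $I$, let $K_I$ contain the terms inside $I$, and put $\gamma_I=e^{-K_I}/Z_I$. Superscripts denote marginals, and $D$ is the relative entropy.

Constants $C,c,a>0$ may depend on the interactions and temperatures, but never on a length or an accuracy. The word "poly" denotes a polynomial whose degree is an absolute constant.

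We use two known facts. Their constants depend only on the range of $K$ and a bound on its terms.

**(A) Locality [12,13].** For each real $x$ and each single-site Pauli operator $A$, we have $\|e^{xK_I}Ae^{-xK_I}\|\le C_x$. For adjacent intervals,

$$C^{-1}\gamma_I\otimes\gamma_J\le\gamma_{I\cup J}\le C\,\gamma_I\otimes\gamma_J .\tag{3}$$

**(B) Mixing [13].** If a chain consists of a left part $I$, a gap of $d$ sites and a right part $J$, then

$$(1-Ce^{-ad})\,\gamma^I\otimes\gamma^J\le\gamma^{IJ}\le(1+Ce^{-ad})\,\gamma^I\otimes\gamma^J .\tag{4}$$

Reference [13] derives (B) from exponential clustering of correlations, for which see [12] and [10].

Write $\|X\|_\gamma^2={\rm Tr}\,\gamma X^\dagger X$.

**Lemma 1.** *For the Gibbs state $\gamma$ on $n$ sites and every operator $X$,*

$$\min_{z\in\mathbb C}\|X-z\|_\gamma^2\le C\sum_A\|[A,X]\|_\gamma^2 ,\tag{5}$$

*where $A$ runs over the $3n$ single-site Pauli operators.*

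This Poincaré inequality is closely related to the spectral gap of [10]. Supplement A proves the form we need.

By (5), sums of local terms have variance at most $Cn$. Cutting bonds gives $\ln Z_n=n\varphi+O(1)$, and the pressure $\varphi$ is analytic [12]. Finite differences with step $n^{-1/2}$ then show that the energy and entropy are $nu+O(\sqrt n)$ and $ns+O(\sqrt n)$. The same holds for the magnetization of (1).

A *collision* at frequency $\omega$ applies a unitary to the system and a fresh qubit in the state

$$\tau_\omega={\rm diag}(1-p,p),\qquad p=(1+e^{\omega})^{-1}.$$

If the qubit leaves with population $p'$, the *heat* of the collision is $\omega(p'-p)$.

**Lemma 2.** *Let $0<\zeta<1$. There is a random sequence of at most ${\rm poly}(n/\zeta)$ collisions, each with ${\rm poly}(n/\zeta)$ two-qubit gates and $|\omega|\le C\ln(2n/\zeta)$, with the following property. For every input $\rho$ on $n$ sites, the averaged output $\rho'$ and the mean total heat $Q$ satisfy*

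$$\|\rho'-\gamma\|_1\le\zeta,\qquad |Q-{\rm Tr}\,K(\rho-\rho')|\le\zeta .\tag{6}$$

*The sequence does not depend on $\rho$ and can be sampled classically in polynomial time.*

Efficient thermalization by collisions is known [11]. We also need the second inequality, which says that the collisions do almost no work. Supplement B proves both.

## 4. Efficiency of the multiferroic Otto engine

Let $s_H$ and $s_L$ be the entropy densities of $\gamma_H$ and $\gamma_L$. Assume that $s_L<s_H$ and that both values occur at positive temperature for both fields. Write $u_\wp(s)$ for the equilibrium energy density, and define

$$q_{in}=u_\wp(s_H)-u_\wp(s_L),\qquad q_{out}=u_{\wp_1}(s_H)-u_{\wp_1}(s_L),\qquad \eta_*=1-\frac{q_{out}}{q_{in}} .\tag{7}$$

We assume the engine regime $\eta_*>0$. Section 6 exhibits parameters satisfying these assumptions.

Consider a stroke $U$ that starts in a Gibbs state $\gamma_0$ of $H_0$ and ends with Hamiltonian $H_1$. Let $\gamma_1$ be the Gibbs state of $H_1$ with the same entropy density, with temperature $T_1$ and energy density $u_1$. Since $U$ preserves entropy, the *friction per spin* satisfies

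$$f(U):=\frac{{\rm Tr}\,H_1U\gamma_0U^\dagger}{N}-u_1=\frac{T_1}{N}D(U\gamma_0U^\dagger\|\gamma_1)+O(N^{-1/2}).\tag{8}$$

The following limits are elementary. We record them to fix the target.

**Proposition 3.** *Consider arbitrary unitary strokes with $Q_{in}>0$.*

1. *For every $N$, $\eta\le\eta_C=1-T_L/T_H$.*
2. *As $N\to\infty$, $\eta\le\eta_*+O(N^{-1/2})$, and $\eta_*<\eta_C$.*
3. *Suppose a stroke commutes with $S^z=\sum_i\sigma_i^z$, while its states $\gamma_0,\gamma_1$ have different magnetization densities $m_0,m_1$. Then $\eta\le\eta_*-c$ for all large $N$.*

*Proof.* Equation (2) and conservation of entropy give

$$\frac{Q_{out}}{T_L}-\frac{Q_{in}}{T_H}=D(U_1\gamma_HU_1^\dagger\|\gamma_L)+D(U_2\gamma_LU_2^\dagger\|\gamma_H)\ge0 ,$$

which proves the first claim. Next,

$$\frac{Q_{out}}N=q_{out}+f(U_1)+O(N^{-1/2}),\qquad \frac{Q_{in}}N=q_{in}-f(U_2)+O(N^{-1/2}),\tag{9}$$

and $f\ge-O(N^{-1/2})$ by (8). Since $du/ds=T$ increases with $s$, we have $q_{in}<T_H(s_H-s_L)$ and $q_{out}>T_L(s_H-s_L)$. This proves the second claim.

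For the third, note that $S^z$ commutes with $\gamma_1$. For $|x|\le1$, the variational inequality and the variance bound give

$$D(U\gamma_0U^\dagger\|\gamma_1)\ge x\,{\rm Tr}\,\gamma_0S^z-\ln{\rm Tr}\,\gamma_1e^{xS^z}\ge N[x(m_0-m_1)-Cx^2]-O(\sqrt N).$$

A small $x$ of the right sign bounds $f$ away from zero. Now use (9). ∎

The first claim holds for periodic chains as well, so the super-Carnot values in [2] cannot be realized. Equation (13) of that paper ends each isolated stroke in a Gibbs state at the unchanged bath temperature. That state generally has a different entropy from the initial one.

The third claim covers every protocol that varies only $\wp$, however slowly. It also covers exact counterdiabatic driving along the family (1), since that conserves $S^z$.

Our main result is that the isentropic limit is attainable at polynomial cost.

**Theorem 4.** *There is an absolute constant $b$ with the following property. Let $\gamma_0,\gamma_1$ be Gibbs states of two translation-invariant, finite-range spin-½ chains at positive temperatures, with the same entropy density $s<\ln2$. For each $0<\varepsilon<1$ there is a random circuit of at most $C\varepsilon^{-b}$ nearest-neighbour gates on a module of $L\le C\varepsilon^{-b}$ spins. If $U$ applies this circuit to consecutive modules of the chain, then*

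$$\mathbb E f(U)\le\varepsilon\qquad\text{for all }N\ge C\varepsilon^{-b}.$$

*The circuit uses no ancillas or measurements. It can be sampled classically in time ${\rm poly}(1/\varepsilon)$ from the couplings and the two temperatures.*

Each realization is a unitary, and at least one has $f\le\varepsilon$. By (8), its output is within relative entropy $O(\varepsilon)$ per spin of $\gamma_1$.

**Theorem 5.** *For the engine (1), every $0<\varepsilon<1$ and every $N\ge C\varepsilon^{-b}$, there are strokes with*

$$\eta\ge\eta_*-\varepsilon,\qquad (Q_{in}-Q_{out})/N\ge q_{in}-q_{out}-\varepsilon .$$

*Each stroke lasts at most unit time and consists of at most $C\varepsilon^{-b}$ pulses of the fields $\wp_i(t)$ and $\mathbf B(t)$. Their amplitudes are at most $C\varepsilon^{-b}$. The exponent $b$ is again absolute.*

## 5. Strokes whose cost does not scale with the size of the working substance

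We first prove Theorem 4 with error $C\varepsilon$ for small $\varepsilon$. Rescaling $\varepsilon$ then gives the statement. Put $K_i=H_i/T_i$ and

$$M=\lceil\varepsilon^{-2}\rceil,\qquad n=M^2 .$$

A module consists of *cells* of $n$ consecutive spins and a small *workspace*.

We may apply random $\sigma^z$ gates to any workspace qubit. On average this equals an unrecorded measurement. We do so before and after each workspace operation, and we therefore treat the workspace as a classical register. The measurement record is used only in the analysis.

One consequence of (3) will be used twice. Condition the initial state on any measurement outcome outside an interval $I$. Applying (3) at both ends of $I$ shows that the conditional state $\lambda$ of $I$ obeys

$$\lambda\le C\gamma_{0,I},\tag{10}$$

with $C$ independent of $I$ and of the outcome.

### 5.1 Heat released by one cell

Let $\gamma^{(j)}$ be the Gibbs state on a cell of

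$$K^{(j)}=K_0+\frac jM(K_1-K_0),\qquad j=0,\dots,M .$$

Apply Lemma 2 to these Hamiltonians in turn, with $\zeta=1/(Mn)$. This takes at most $t={\rm poly}(1/\varepsilon)$ collisions and ends within $\zeta$ of $\gamma^{(M)}$.

For an input $\lambda$ obeying (10), the mean total heat is

$$\begin{aligned}Q&={\rm Tr}\,K_0(\lambda-\gamma^{(0)})+\sum_{j=1}^M{\rm Tr}\,K^{(j)}(\gamma^{(j-1)}-\gamma^{(j)})+O(1)\\&={\rm Tr}\,K_0(\lambda-\gamma^{(0)})+S(\gamma^{(0)})-S(\gamma^{(M)})+\sum_{j=1}^MD(\gamma^{(j-1)}\|\gamma^{(j)})+O(1).\end{aligned}$$

The first term is $O(\sqrt n)$ by (10) and the variance bound. The entropy difference is $O(\sqrt n)$ because the entropy densities agree. Adding the reversed relative entropies makes the last sum telescope:

$$0\le\sum_jD(\gamma^{(j-1)}\|\gamma^{(j)})\le\frac1M{\rm Tr}\,(K_1-K_0)(\gamma^{(0)}-\gamma^{(M)})\le\frac{Cn}M .$$

Hence

$$|Q|\le C\varepsilon^2n .\tag{11}$$

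### 5.2 Recycling the colliding qubits

A fresh qubit for each collision would require far more qubits than the chain contains. We therefore process a *batch* of $m=t^2$ cells together, making the same random choices for each cell, and reuse $m$ *messenger* qubits.

The workspace also contains a tape, a register holding a pointer $h$, and scratch qubits. Tape bits above $h$ are zero, and the others are arbitrary. Messengers and scratch are zero between collisions. Let $s_2(p)$ be the binary entropy in nats. Each collision is enclosed by two routines.

*Draw.* Choose $k$ from the binomial distribution with parameters $(m,p)$. Remove the top $\lfloor\log_2\binom mk\rfloor$ bits from the tape and read them as an integer $x$. Replace them by the $x$-th string of length $m$ and Hamming weight $k$, stored in the messengers. Then permute the messengers uniformly at random.

The messengers now hold a uniform string of weight $k$, whatever the tape contained. After averaging over $k$, they are in the state $\tau_\omega^{\otimes m}$ and are independent of the cells. Each cell thus undergoes exactly the collision of Lemma 2.

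*Return.* After the collision the messengers hold a string of some weight $k'$. Replace it by $k'$ and its rank among strings of that weight. Push the rank onto the tape, padded to

$$\ell(k')=\left\lceil\frac{m\,s_2(p)+\omega(k'-mp)}{\ln2}\right\rceil$$

bits, and then push $k'$ using $\lceil\log_2(m+1)\rceil$ bits. The rank fits because $\binom m{k'}p^{k'}(1-p)^{m-k'}\le1$. The messengers are zero again.

Both routines are reversible. Ranking and unranking take polynomial time [14], so they can be done in place with ${\rm poly}(m)$ scratch bits that are returned to zero [15]. Tape access uses swaps controlled by $h$ and $k'$, followed by additions to $h$. This needs only logarithmically many further scratch bits.

The entropy of $m$ independent bits is the entropy of their weight plus $\mathbb E\ln\binom mk$. Therefore

$$m\,s_2(p)-\ln(m+1)\le\mathbb E\ln\binom mk\le m\,s_2(p).$$

The mean pointer displacement in one collision consequently satisfies

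$$\ln2\;\mathbb E\,\Delta h=\omega(\mathbb Ek'-mp)+O(\ln m).\tag{12}$$

The first term is the total heat of the $m$ cells. Thus the tape stores the net heat, up to a logarithmic overhead per collision.

Process $g$ batches in succession, at first with an infinite tape. Condition on the record of all earlier operations. Each cell of the next batch is untouched, so it obeys (10). Sum (12) over its collisions and use (11) together with $t\ln m\le Cm$. The conditional mean displacement during the batch is then at most $C\varepsilon^2nm$ in absolute value.

Within a batch the pointer moves by at most some $W={\rm poly}(1/\varepsilon)$. The displacements minus their conditional means form a martingale of variance at most $gW^2$. By the maximal inequality, this martingale exceeds $\varepsilon^2nmg$ in absolute value with probability at most $W^2/(\varepsilon^4g)$.

Take $g={\rm poly}(1/\varepsilon)$ with $g\ge W^2\varepsilon^{-5}$, and start the pointer in the middle of the tape. A tape of length $C\varepsilon^2nmg$ then suffices except with probability $\varepsilon$. Increasing $g$ polynomially if necessary, the whole workspace needs

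$$\mathcal N\le C\varepsilon^2\,nmg\tag{13}$$

qubits in a known pure state.

### 5.3 Obtaining pure qubits from the chain

We use an elementary form of algorithmic cooling [16]. On $w$ sites, $-\ln\gamma_0$ has mean $ws+O(\sqrt w)$ and variance $O(w)$. Each eigenvalue in the smaller half of its spectrum is at most $2^{1-w}$. Since $s<\ln2$, Chebyshev's inequality shows that this half has total weight $O(1/w)$.

Fix a large constant $w$. On a segment of $w$ spins, rotate the corresponding subspace onto the subspace in which the first bit is 1. By (10), that bit equals 1 with probability at most $1/16$, even conditionally on the other segments.

For odd $r$, the majority of $r$ such bits equals 1 with probability at most $2^r16^{-r/2}=2^{-r}$. Exactly half of all $r$-bit strings have majority 0, so a permutation of these strings writes the majority into the first bit. It requires $2^{O(r)}$ gates and no ancillas.

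Choose $r=\log_2(\mathcal N/\varepsilon)+O(1)$ with $2^{-r}\le\varepsilon/\mathcal N$. From $wr\mathcal N$ spins we obtain $\mathcal N$ zero bits, except with probability $\varepsilon$. The gate count is ${\rm poly}(1/\varepsilon)$. Success is an event outside the cells, so conditioning on it preserves (10).

### 5.4 Energy balance

The module has length $L=nmg+wr\mathcal N={\rm poly}(1/\varepsilon)$. Gates between distant spins cost $O(L)$ swaps each. The contributions to $\mathbb Ef$ are as follows.

| Source | Contribution per spin |
|---|---|
| Cells, which end within $\zeta$ of $\gamma^{(M)}$ | $O(n^{-1/2}+\zeta)$ |
| Interactions across cell boundaries | $O(1/n)$ |
| Spins used for the workspace, by (13) | $O(\varepsilon^2\ln(1/\varepsilon))$ |
| Failed purification or exhausted tape | $O(\varepsilon)$ |
| Incomplete module at the end of the chain | $O(L/N)$ |

For $N\ge L/\varepsilon$ their sum is $O(\varepsilon)$. Every step is explicit, and real parameters need only inverse-polynomial accuracy. This proves Theorem 4. ∎

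### 5.5 Realization by field pulses

First neglect the exchange terms and static fields. A pulse of $\wp_i$ generates $\kappa_i^z$. Enclosing it between a uniform magnetic rotation and its inverse generates $\kappa_i^x$ or $\kappa_i^y$, with no net effect on other spins. Direct calculation gives

$$[\kappa_i^y,\kappa_i^z]=2i(\sigma_i^x+\sigma_{i+1}^x),\qquad[\sigma_1^x+\sigma_2^x,\ \sigma_2^y+\sigma_3^y]=2i\sigma_2^z ,$$

and their cyclic versions.

On three consecutive spins we therefore obtain all single-spin generators together with entangling ones. These generate $\mathfrak{su}(8)$. Product formulas for sums and commutators approximate each gate to inverse-polynomial accuracy with polynomially many pulses of bounded area. All modules are driven simultaneously.

Now compress the sequence into a total time $\varepsilon/L$, which requires polynomial amplitudes. Under the pulses alone, each term of $H_1$ remains supported in at most two modules. By Duhamel's formula, restoring the exchange terms and static fields changes its expectation by $O(L\cdot\varepsilon/L)=O(\varepsilon)$.

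Both strokes thus have friction $O(\varepsilon)$. Equation (9), with $\varepsilon$ rescaled and $b$ enlarged, proves Theorem 5. ∎

## 6. High-temperature limit

The normalized trace of $H(\wp)^2$ per spin tends to

$$\mu(\wp)=6+B^2+2\wp^2 .$$

To leading order in $1/T$,

$$u=-\frac{\mu}{T},\qquad s=\ln2-\frac{\mu}{2T^2},\qquad\langle\sigma^z\rangle=\frac BT .$$

Let $T_L\to\infty$ at a fixed ratio $T_H/T_L>\sqrt{\mu(\wp)/\mu(\wp_1)}>1$. The assumptions of section 4 then hold, and $u_\wp(s)\simeq-\sqrt{2\mu(\wp)(\ln2-s)}$ gives

$$\eta_*=1-\sqrt{\frac{6+B^2+2\wp_1^2}{6+B^2+2\wp^2}}+O(T_L^{-1}).\tag{14}$$

Along an isentrope $T$ is proportional to $\sqrt{\mu(\wp)}$ to leading order. For $B\ne0$, the magnetization therefore differs between its two ends. By Proposition 3 and Theorem 5, the pulsed engine then exceeds the efficiency of every purely electric or exactly counterdiabatic protocol by an amount that stays positive as $N\to\infty$.

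## 7. Conclusions

The optimal efficiency of the multiferroic Otto engine converges to $\eta_*<\eta_C$ as the chain grows. This value and the optimal work per spin are reached within $\varepsilon$ by polynomially many field pulses, uniformly in the chain length. The underlying circuit connects any two equal-entropy Gibbs states of finite-range chains, with a polynomial degree that does not depend on temperature.

The result concerns scaling and is not a practical pulse sequence. The exponent is large and has not been optimized, the prefactor depends on temperature, and the electric field must be resolved bond by bond. Whether uniform fields alone can reach $\eta_*$, and what the smallest exponent is, remain open.

## Supplementary materials

### A. Proof of Lemma 1

We combine a comparison argument of Holley–Stroock type with a martingale decomposition of Lu–Yau type [17]. Let $\langle X,Y\rangle={\rm Tr}\,\gamma X^\dagger Y$. For an interval $I$, define

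$$\mathcal E_I(X)=\sum_{A\text{ in }I}\|[A,X]\|_\gamma^2,\qquad V_I(X)=\min_{Y\text{ trivial on }I}\|X-Y\|_\gamma^2 .$$

Both quantities are monotone in $\gamma$ in the operator order.

*Step 1: a polynomial constant.* Let $P(l)$ be the best constant in (5) on $l$ sites. Clearly $P(1)\le C$.

For a product state $\gamma_I\otimes\gamma'$, the Hilbert space of operators is a tensor product, and the forms $\mathcal E_I$ and $V_I$ act on its first factor. Hence $V_I\le P(|I|)\,\mathcal E_I$ in that state.

For $\gamma_I\otimes\gamma_J$, the projections defining $V_I$ and $V_J$ commute, so the variance is at most $V_I+V_J$. Comparison by (3) gives

$$P(l)\le C^2\max\{P(\lfloor l/2\rfloor),P(\lceil l/2\rceil)\},$$

and so $P(l)\le Cl^\theta$ for some $\theta$. Applying (3) at both ends of a subinterval of the full chain yields

$$V_I(X)\le C|I|^\theta\,\mathcal E_I(X).\tag{A1}$$

*Step 2: removing the dependence on length.* Let $\Pi_k$ be the orthogonal projection onto operators supported in $[1,k]$, with $\Pi_0$ the projection onto scalars. Put $Z_k=(\Pi_k-\Pi_{k-1})X$. The left side of (5) equals $\sum_k\|Z_k\|_\gamma^2$.

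Fix $k$ and let $I_d=[k,k+d]$. If $Y$ is trivial on $I_d$, then

$$|\langle Z_k,Y\rangle|\le Ce^{-ad}\|Z_k\|_\gamma\|Y\|_\gamma .\tag{A2}$$

For bounded $d$ this is the Cauchy–Schwarz inequality. For large $d$, (4) lets us replace the state on $[1,k]\cup[k+d+1,n]$ by the product of its marginals, with the stated error. In the product state, averaging $Y$ over the right part leaves an operator on $[1,k-1]$. That operator is orthogonal to $Z_k$, which proves (A2).

Let $Y_d$ be the projection of $X$ onto operators trivial on $I_d$. Then

$$X-\Pi_{k-1}X=(X-Y_0)+\sum_{d=0}^{n-k-1}(Y_d-Y_{d+1}).$$

Each $Y_d-Y_{d+1}$ is trivial on $I_d$ and has squared norm at most $V_{I_{d+1}}(X)$. Taking the inner product with $Z_k$ and using (A2) gives

$$\|Z_k\|_\gamma\le C\sum_de^{-ad}\,V_{I_d}(X)^{1/2}.$$

Square this, apply Cauchy–Schwarz and (A1), and sum over $k$. Each site lies in at most $d+1$ intervals of length $d+1$, and $\sum_de^{-ad}(d+1)^{\theta+1}$ converges. This proves (5). ∎

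### B. Proof of Lemma 2

We use frequency-filtered operators as in [18]. The step from small entropy production to approximate detailed balance follows an idea of [19].

*Filtered operators.* Let $\delta>0$ be small. Let $\chi$ be the cubic B-spline. It is even, $C^2$, supported in $[-2,2]$, and satisfies $\sum_{k\in\mathbb Z}\chi(y-k)=1$.

Decompose a Pauli operator as $A=\sum_\nu A^{(\nu)}$, where $[K,A^{(\nu)}]=\nu A^{(\nu)}$. For $v(y)=\int\hat v(x)e^{ixy}dx$ and $\omega\in\delta\mathbb Z$, put

$$A[v]_\omega=\sum_\nu v\Big(\frac{\nu-\omega}\delta\Big)A^{(\nu)}=\int\hat v(x)\,e^{-ix\omega/\delta}\,e^{iKx/\delta}Ae^{-iKx/\delta}\,dx .\tag{B1}$$

Write $A_\omega=A[\chi]_\omega$ and $\tilde A=e^{K/2}Ae^{-K/2}$. We need three estimates.

First, $R_\omega:=[K,A_\omega]-\omega A_\omega=\delta A[v]_\omega$ with $v(y)=y\chi(y)$. Since $|\hat v(x)|\le C/(1+x^2)$, the operators $A[v]_\omega$ are the Fourier coefficients of a bounded $2\pi$-periodic operator function. Parseval's identity gives

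$$\sum_\omega(R_\omega^\dagger R_\omega+R_\omega R_\omega^\dagger)\le C\delta^2 .\tag{B2}$$

Second, apply (B1) to $e^{\pm5K}Ae^{\mp5K}$ with $v(y)=\chi(y)e^{\mp5\delta y}$. The result is $e^{\pm5\omega}A_\omega$. Fact (A) therefore gives $\|A_\omega\|\le Ce^{-5|\omega|}$.

Third, $\sum_\omega A_\omega=A$, and

$$\sum_\omega e^{\omega/2}A_\omega=\sum_\nu\psi(\nu/\delta)\tilde A^{(\nu)},\qquad\psi(y)=\sum_ke^{-\delta(y-k)/2}\chi(y-k).$$

The periodic function $\psi-1$ has $C^2$ norm $O(\delta)$, so its Fourier coefficients have absolute sum $O(\delta)$. Each Fourier mode acts on $\tilde A$ by a unitary conjugation. The sum is therefore $\tilde A+O(\delta)$ in operator norm.

Set $e^\Omega=\delta^{-1/2}$. By the second estimate, frequencies $|\omega|>\Omega$ contribute at most $C\delta^{-1}e^{-9\Omega/2}\le C\delta$ to either sum. Thus

$$\sum_{|\omega|\le\Omega}A_\omega=A+O(\delta),\qquad\sum_{|\omega|\le\Omega}e^{\omega/2}A_\omega=\tilde A+O(\delta).\tag{B3}$$

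*One collision.* Choose uniformly among the $J\le Cn\Omega/\delta$ pairs $(A,\omega)$ with $|\omega|\le\Omega$. Apply $e^{\pm i\alpha G}$ with a random sign, where

$$G=A_\omega\otimes|0\rangle\langle1|+A_\omega^\dagger\otimes|1\rangle\langle0| .$$

Note that $\|G\|\le C$. Define

$$K'=K+\omega|1\rangle\langle1|,\qquad R=[K',G]=R_\omega\otimes|0\rangle\langle1|-{\rm h.c.},\qquad\xi=\sqrt{\rho\otimes\tau_\omega}.$$

Let $\rho_\pm$ be the two joint outputs and $\bar\rho$ their mean. The work $w={\rm Tr}\,K'(\bar\rho-\xi^2)$ equals $-\frac{\alpha^2}2{\rm Tr}\,R[G,\xi^2]$ up to fourth order. Writing $[G,\xi^2]=[G,\xi]\xi+\xi[G,\xi]$ gives

$$|w|\le\alpha^2\|[G,\xi]\|_2\,\|R\xi\|_2+O(\alpha^4(n+\Omega)).\tag{B4}$$

The standard inequality $D(\rho\|\rho')\ge\|\sqrt\rho-\sqrt{\rho'}\|_2^2$ gives

$$S(\bar\rho)-S(\xi^2)=\tfrac12\sum_\pm D(\rho_\pm\|\bar\rho)\ge\tfrac14\|\sqrt{\rho_+}-\sqrt{\rho_-}\|_2^2\ge\alpha^2\|[G,\xi]\|_2^2-O(\alpha^4).\tag{B5}$$

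The relative entropy with respect to $\gamma\otimes\tau_\omega$ changes by $w-[S(\bar\rho)-S(\xi^2)]$. Discarding the qubit and averaging over the pair cannot increase it.

Put $\mathcal I(\rho)=\sum_{A,\omega}\|[G,\xi]\|_2^2$. By (B2), $\sum_{A,\omega}\|R\xi\|_2^2\le Cn\delta^2$. Let $\rho_j$ be the averaged state after $j$ collisions. Combining (B4) and (B5),

$$D(\rho_{j+1}\|\gamma)-D(\rho_j\|\gamma)\le\frac{\alpha^2}J\Big(Cn\delta^2-\tfrac12\mathcal I(\rho_j)\Big)+O(\alpha^4(n+\Omega)).\tag{B6}$$

*Many collisions.* Choose $\alpha$ and an integer $t$ with $t\alpha^2/J=\delta^{-7/4}$ and $t\alpha^4(n+\Omega)\le\delta$. This is possible with $t={\rm poly}(n/\delta)$.

Since $0\le D(\rho_j\|\gamma)\le Cn$, summing (B6) gives

$$\frac1t\sum_{j<t}\mathcal I(\rho_j)\le Cn\delta^{7/4}.\tag{B7}$$

By (B4) and Cauchy–Schwarz, the absolute values of the mean works sum to at most

$$C\delta^{-7/4}(n\delta^{7/4})^{1/2}(n\delta^2)^{1/2}+C\delta\le Cn\delta^{1/8}.\tag{B8}$$

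To convert (B7) into closeness to $\gamma$, compute

$$\|[G,\xi]\|_2^2=2p\,\|A_\omega\sqrt\rho-e^{\omega/2}\sqrt\rho A_\omega\|_2^2,\qquad 2p\ge e^{-\Omega}.$$

There are $O(\Omega/\delta)$ frequencies, so (B3) and Cauchy–Schwarz give

$$\sum_A\|A\sqrt\rho-\sqrt\rho\tilde A\|_2^2\le C\Omega\delta^{-3/2}\,\mathcal I(\rho)+Cn\delta^2 .$$

For $X=\sqrt\rho\,\gamma^{-1/2}$, the left side is $\sum_A\|[A,X]\|_\gamma^2$. For the same $X$, the left side of (5) is

$$1-({\rm Tr}\sqrt\rho\sqrt\gamma)^2\ge\tfrac14\|\rho-\gamma\|_1^2 .$$

Lemma 1 and (B7) therefore yield

$$\frac1t\sum_{j<t}\|\rho_j-\gamma\|_1^2\le Cn\Omega\,\delta^{1/4}.$$

Stop after a uniformly random number $j<t$ of collisions, and take $\delta=c(\zeta/n)^9$. The last bound gives the first inequality in (6). The heat equals the decrease of ${\rm Tr}\,K\rho$ plus the work, so (B8) gives the second.

*Implementation.* By (B1),

$$G=\int\hat\chi(x)\,e^{iK'x/\delta}(A\otimes\sigma^x)e^{-iK'x/\delta}\,dx,\qquad\hat\chi(x)=\frac1{2\pi}\Big(\frac{\sin(x/2)}{x/2}\Big)^4 .$$

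Truncate the integral, replace it by a Riemann sum, and apply the Trotter formula to this sum and to each evolution under $K'$. This implements $e^{\pm i\alpha G}$ to any inverse-polynomial accuracy with polynomially many gates and no ancillas. An error $\epsilon'$ per collision changes the output by $O(t\epsilon')$ and the heat by $O(\Omega t^2\epsilon')$. Both can be absorbed in $\zeta$. ∎
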